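\documentclass[12pt]{article}
\usepackage[left=2.5cm,right=2cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dg}{\partial_\gamma}
\newcommand{\db}{\overline{\partial}}

\begin{document}
\title{Period matrix of the double of a surface via logarithms\\ of holomorphic boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Korikov showed that the $b$-period matrix $\mathbb{B}$ of the double of a surface with connected boundary can be computed from the DN map $\Lambda$, with error $O(\varepsilon)$ under noise of size $\varepsilon$. We give a shorter proof, based on a different algorithm. The matrix $\mathbb{B}$ is an explicit function of the Gram matrix, with respect to $\Lambda+i\dg$, of the logarithms of suitable elements of $\Ker(\Lambda+i\dg)$. These elements are selected by open conditions. Hence no nonlinear equation has to be solved, and stability follows from a continuity argument.
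\end{abstract}
\smallskip

\noindent{\bf Keywords:} electric impedance tomography, Dirichlet-to-Neumann map, Schottky double, $b$-period matrix, argument principle, stability.

\section{Introduction}

\paragraph{EIT problem.} Throughout, $M$ is a smooth compact connected oriented Riemannian surface of genus $\gen$, bounded by a single closed curve $\Gamma$. The curve, its length element $dl$ and its boundary orientation are regarded as known. We write $H^1$ and $L_2$ for the usual Hilbert spaces of complex functions on $\Gamma$, and $(\cdot,\cdot)_\Gamma$ for the inner product of $L_2$. If $u^\varphi$ is the harmonic function on $M$ with trace $\varphi$ and $\nu$ is the outward unit normal, then $\Lambda\varphi:=\partial_\nu u^\varphi$ defines a bounded operator $\Lambda:H^1\to L_2$, the {\it Dirichlet-to-Neumann} (DN) map. Electric impedance tomography (EIT) asks what $\Lambda$ tells about $M$. By \cite{LU,B}, it determines the conformal class.

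Numerical invariants of this class come from the {\it Schottky double} $\mathbb{M}=M\cup\tau(M)$. This is a closed Riemann surface of genus $2\gen$ with an anti-holomorphic involution $\tau$ fixing $\Gamma$ pointwise. A basis $l=(l_1,\dots,l_{2\gen})=(a_1,\dots,a_\gen,b_1,\dots,b_\gen)$ of $H_1(M,\mathbb{Z})$ is {\it canonical} if its intersection matrix is
$$\Omega=\begin{pmatrix}0&I_\gen\\-I_\gen&0\end{pmatrix}.$$
Since $\Gamma$ separates $\mathbb{M}$ and $\tau$ reverses orientation, such an $l$ gives a canonical basis of $H_1(\mathbb{M},\mathbb{Z})$,
\begin{equation}\label{symbasis}
a_1,\dots,a_\gen,\ \tau a_1,\dots,\tau a_\gen;\qquad b_1,\dots,b_\gen,\ -\tau b_1,\dots,-\tau b_\gen.
\end{equation}
The $b$-periods of the Abelian differentials normalized on the $a$-cycles of (\ref{symbasis}) form a $2\gen\times2\gen$ matrix. Following \cite{K}, we call it a {\it symmetric $b$-period matrix} of $\mathbb{M}$. It determines $\mathbb{M}$ by Torelli's theorem.

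Korikov \cite{K} constructed an algorithm that computes these matrices from $\Lambda$, and showed that noise of size $\varepsilon$ causes an error $O(\varepsilon)$. We reprove both results by a new algorithm with the same input, output and error estimate.

\paragraph{Main result.} Let $\dg$ be the arc length derivative on $\Gamma$ and $\langle y\rangle$ the mean value of $y$. Let $\dg^{-1}:L_2\to H^1$ send $y$ to the primitive of $y-\langle y\rangle$ with mean zero. Put
$$T:=\Lambda+i\dg:\ H^1\to L_2.$$
We call $w\in\Ker T$ a {\it unit} if it has no zeros on $\Gamma$ and its winding number about $0$ is zero. To units $w_1,\dots,w_{2\gen}$ we assign the functions $\varphi_j$ and the matrix $Q$ given by
\begin{equation}\label{defQ}
\varphi_j:=\frac{1}{2\pi i}\,\dg^{-1}\Big(\frac{\dg w_j}{w_j}\Big),\qquad Q_{kj}:=i\,(T\varphi_k,\varphi_j)_\Gamma.
\end{equation}
Thus $2\pi i\varphi_j=\log w_j+{\rm const}$. Let $Q_1$ and $Q_2$ consist of the first and the last $\gen$ rows of $Q$, and set
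\begin{equation}\label{defB}
\mathbb{B}(Q):=\begin{pmatrix}Q_1\\ \overline{Q_1}\end{pmatrix}\begin{pmatrix}-Q_2\\ \overline{Q_2}\end{pmatrix}^{-1}.
\end{equation}

\begin{theorem}\label{main}
{\rm a)} For any units $w_1,\dots,w_{2\gen}$, the entries of $\Re Q$ are integers.

{\rm b)} If $\Re Q=\Omega$, then $\mathbb{B}(Q)$ is defined and is a symmetric $b$-period matrix of $\mathbb{M}$. Every symmetric $b$-period matrix arises in this way.

{\rm c)} Given $\Lambda$, Steps 1--4 of Section \ref{procedure} find $\gen$ and, after finitely many trials, units with $\Re Q=\Omega$. Hence they compute a symmetric $b$-period matrix of $\mathbb{M}$.
\end{theorem}

\begin{prop}\label{stab}
There are $\varepsilon_0,c_0>0$, depending only on $\Lambda$, with the following property. Let $0<\varepsilon<\varepsilon_0$, and let $\Lambda':H^1\to L_2$ be any linear operator with $\|\Lambda'-\Lambda\|\le\varepsilon$. Then the implementation of Steps 1--4 that uses only $\Lambda'$ and $\varepsilon$ terminates. It returns the genus $\gen$ and a matrix $\mathbb{B}'$ such that
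$$\|\mathbb{B}'-\mathbb{B}\|\le c_0\varepsilon$$
for some symmetric $b$-period matrix $\mathbb{B}$ of $\mathbb{M}$.
\end{prop}

For $\gen=0$ the matrices are empty and only Step 1 is needed.

\paragraph{Comments.} 1) The idea of detecting integer periods by zero-free holomorphic functions is taken from \cite{K}, as is the use of the intersection form to recognize a canonical basis. In \cite{K}, one models the harmonic fields normal to $\Gamma$ by eigenfunctions of the Hilbert transform. One then solves a nonlinear equation, which says that the exponential of an unknown function extends holomorphically. The stability proof has to follow the eigenfunctions and the roots under perturbation, and to show that the roots are nondegenerate.

We go in the opposite direction: we start from holomorphic functions and take logarithms. The units form an {\it open} subset of the {\it linear} space $\Ker T$, so any dense sequence meets them. The logarithm of a unit has exactly integer periods, and one Green formula gives the periods and the intersection numbers together. This removes the pseudodifferential and spectral analysis of the Hilbert transform, the Helmholtz decomposition, the nonlinear equation and the nondegeneracy argument. The equation of \cite{K} is recovered in a remark after Step 4, but is not used.

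2) The description of holomorphic traces by $\Lambda$ and the rank formula in Lemma \ref{rank} are due to Belishev \cite{B}. A related projection, used to compare the holomorphic traces of two surfaces with close DN maps, appears in \cite{BK}. That units modulo exponentials give the first integer cohomology is classical; compare the Arens--Royden theorem \cite{R} and the introduction of \cite{A}. The differentials in Lemma \ref{double} are standard and are also used in \cite{K,K2,KK}. The last two papers relate the spectrum of the Hilbert transform to periods on $\mathbb{M}$, and an equivalent of Lemma \ref{double}\,c) is observed in \cite{K2}. We prove what we need of these facts, and rely on no result of these papers.

3) As in \cite{K}, the constants are not uniform in $\Lambda$, and no bound on the running time is claimed. Both algorithms need to know $\varepsilon$. This is natural, because attaching small handles changes $\Lambda$ arbitrarily little \cite{K3}.

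\section{Preliminaries}

\paragraph{Holomorphic functions.} Let $\star$ be the Hodge operator and $(\eta,\zeta)_M:=\int_M\eta\wedge\star\overline{\zeta}$. A $1$-form $\theta$ is holomorphic if and only if it is closed and $\star\theta=-i\theta$. By the restriction of a form to $\Gamma$ we mean its pull-back. For smooth $\varphi$, the forms $du^\varphi$ and $\star du^\varphi$ restrict to $\dg\varphi\,dl$ and $\Lambda\varphi\,dl$. We use the boundary uniqueness theorem: a holomorphic form that is smooth up to $\Gamma$ and has zero restriction to $\Gamma$ vanishes on $M$.

For smooth $\varphi,\psi$, put $u=u^\varphi$ and $v=u^\psi$. The Stokes theorem gives
\begin{align*}
(\Lambda\varphi,\psi)_\Gamma&=(du,dv)_M=(\partial u,\partial v)_M+(\db u,\db v)_M,\\
(i\dg\varphi,\psi)_\Gamma&=-i\int_M du\wedge d\overline{v}=-(\partial u,\partial v)_M+(\db u,\db v)_M.
\end{align*}
Adding these, we get
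\begin{equation}\label{green}
(T\varphi,\psi)_\Gamma=2\,(\db u^\varphi,\db u^\psi)_M.
\end{equation}
The map $\varphi\mapsto u^\varphi$ is continuous from $H^1$ to $H^1(M)\cap C(M)$, so (\ref{green}) holds for all $\varphi,\psi\in H^1$. In particular, $w\in\Ker T$ if and only if $u^w$ is holomorphic in ${\rm int}\,M$. In that case we write $w$ for $u^w$ as well.

\paragraph{Abelian differentials on the double.} The surface $M$ is smoothly and holomorphically embedded in $\mathbb{M}$. We need three textbook facts about a closed Riemann surface with a canonical homology basis $A_i,B_i$ (see \cite[Chapter III]{FK}).
\begin{itemize}
\item[(i)] There is exactly one Abelian (that is, holomorphic) differential whose periods along the $A_i,B_i$ have prescribed real parts.
\item[(ii)] An Abelian differential with zero $A$-periods is zero.
\item[(iii)] Smooth closed $1$-forms satisfy $\int\eta\wedge\zeta=\sum_i\big(\int_{A_i}\eta\int_{B_i}\zeta-\int_{B_i}\eta\int_{A_i}\zeta\big)$.
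\end{itemize}

Fix a canonical basis $l$ of $H_1(M,\mathbb{Z})$, represented by loops in ${\rm int}\,M$. By (i), there are Abelian differentials $\omega_1,\dots,\omega_{2\gen}$ on $\mathbb{M}$ with
$$\Re\int_{l_k}\omega_j=\delta_{kj},\qquad \Re\int_{\tau l_k}\omega_j=-\delta_{kj}.$$
The Abelian differential $-\overline{\tau^*\omega_j}$ satisfies the same conditions, so $\tau^*\omega_j=-\overline{\omega_j}$. Since $\tau$ fixes $\Gamma$, the closed form $\alpha_j:=\Re\omega_j$ has zero restriction to $\Gamma$. Therefore, in a collar $U\subset M$ of $\Gamma$,
\begin{equation}\label{collar}
\alpha_j=dr_j,\qquad r_j\in C^\infty(U),\qquad r_j|_\Gamma=0.
\end{equation}

\paragraph{Period matrices.} Define the matrix $Q^l$ by $Q^l_{kj}:=\frac{i}{2}(\omega_j,\omega_k)_M$.

\begin{lemma}\label{double}
{\rm a)} $\Re Q^l=\Omega$.

{\rm b)} $\mathbb{B}(Q^l)$ is defined and is the $b$-period matrix of $\mathbb{M}$ in the basis {\rm(\ref{symbasis})}.

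{\rm c)} Every vector of $\mathbb{C}^{2\gen}$ is the vector of periods along $l_1,\dots,l_{2\gen}$ of some Abelian differential on $\mathbb{M}$.
\end{lemma}

\begin{proof}
Put $P_{kj}:=\int_{l_k}\omega_j$. Then $\Re P=I$ and $\int_{\tau l_k}\omega_j=-\overline{P_{kj}}$. Thus the period of $\omega_j$ along $l_k-\tau l_k$ is $2\delta_{kj}$. Hence the $\omega_j$ are linearly independent on $\mathbb{M}$, and also on $M$ by the identity theorem.

Since $\omega_k\wedge\omega_j=0$, we have $Q^l_{kj}=\frac12\int_M\overline{\omega_k}\wedge\omega_j=\int_M\alpha_k\wedge\omega_j$. Let $\chi$ be a cut-off function supported in $U$ and equal to $1$ near $\Gamma$. By (\ref{collar}) and the Stokes theorem, replacing $\alpha_k$ with $\alpha_k-d(\chi r_k)$ changes neither this integral nor the periods on $M$. The new form vanishes near $\Gamma$. Extend it by zero to $\mathbb{M}$ and apply (iii) in the basis (\ref{symbasis}). This gives
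$$Q^l=\Omega P,$$
and a) follows. The matrix $Q^l$ is a nonzero multiple of the Gram matrix of linearly independent forms. So $Q^l$ and $P$ are invertible, which proves c).

Finally, $Q^l=\Omega P$ says that the periods of $\omega_1,\dots,\omega_{2\gen}$ along the $b_k$ form the matrix $Q^l_1$, and those along the $a_k$ form $-Q^l_2$. The periods along the $-\tau b_k$ and the $\tau a_k$ then form $\overline{Q^l_1}$ and $\overline{Q^l_2}$, respectively. So the two block matrices in (\ref{defB}) are the matrices of $b$-periods and of $a$-periods of the $\omega_j$ in the basis (\ref{symbasis}). The latter is invertible by (ii), and multiplication by its inverse normalizes the differentials. This proves b).
\end{proof}

\section{Procedure for computing the period matrix}\label{procedure}

\paragraph{Step 1. Determination of the genus and of holomorphic traces.} Form the bounded operators
$$S:=I+i\dg^{-1}\Lambda:\ H^1\to H^1,\qquad K:=TS:\ H^1\to L_2.$$

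\begin{lemma}\label{rank}
$S(\Ker K)=\Ker T$, and ${\rm rank}\,K=2\gen$.
\end{lemma}

\begin{proof}
The inclusion $S(\Ker K)\subset\Ker T$ is obvious. For $w\in\Ker T$ we have $Sw=2w-\langle w\rangle$, and $\Ker T$ contains the constants. So $S$ maps $\Ker T$ onto itself. This gives $\Ker T\subset\Ker K$ and the reverse inclusion.

For smooth $\varphi$, the form $\theta_\varphi:=du^\varphi+i\star du^\varphi$ is holomorphic on $M$ and restricts to $d(S\varphi)$ on $\Gamma$. If it is exact, its primitive is holomorphic with trace $S\varphi+{\rm const}$, so $K\varphi=0$. Conversely, if $K\varphi=0$, then $u^{S\varphi}$ is holomorphic, and $\theta_\varphi=du^{S\varphi}$ by boundary uniqueness. Thus, on $C^\infty(\Gamma)$, the operator $K$ has the same kernel as the map
\begin{equation}\label{periodmap}
\varphi\mapsto\Big(\int_{l_k}\theta_\varphi\Big)_{k=1}^{2\gen}\in\mathbb{C}^{2\gen}.
\end{equation}
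This map is onto. Indeed, given $\lambda\in\mathbb{C}^{2\gen}$, Lemma \ref{double}\,c) provides Abelian differentials $\eta$ and $\zeta$ with periods $\lambda$ and $-\overline{\lambda}$ along $l$. On $M$, the form $\eta+\overline{\zeta}$ is harmonic and exact. So it equals $du^\varphi$ for a smooth $\varphi$, and then $\theta_\varphi=2\eta$. Therefore $\dim K(C^\infty(\Gamma))=2\gen$, and ${\rm rank}\,K=2\gen$ by density.
\end{proof}

Let $\Pi$ be the orthogonal projection of $H^1$ onto $\Ker K$. Fix once and for all a dense sequence $p_1,p_2,\dots$ in $H^1$, say the trigonometric polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$. By Lemma \ref{rank}, $2\gen={\rm rank}\,(I-\Pi)$, and the functions
$$h_m:=S\Pi p_m\qquad(m=1,2,\dots)$$
form a dense sequence in $\Ker T$.

\paragraph{Step 2. Logarithms of units.} Whether $h_m$ is a unit can be read off from its values on $\Gamma$. If it is, we take its logarithm as in (\ref{defQ}). The next lemma is the heart of the proof.

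\begin{lemma}\label{log}
Let $w$ be a unit and $2\pi i\varphi=\log w+{\rm const}$ on $\Gamma$. Then $w$ has no zeros in $M$, the periods $n_k$ of $\theta:=dw/(2\pi iw)$ along the $l_k$ are integers, and
\begin{equation}\label{dbar}
\db u^\varphi=-\frac12\sum_k n_k\,\overline{\omega_k}.
\end{equation}
Every vector $(n_k)\in\mathbb{Z}^{2\gen}$ arises from some unit.
\end{lemma}

\begin{proof}
The argument principle, applied along curves parallel and close to $\Gamma$, shows that $w$ has no zeros. So $\theta$ is holomorphic in ${\rm int}\,M$ and has integer periods. The harmonic form $\theta-\sum n_k\alpha_k$ has zero periods. Hence it equals $dv$ for a harmonic function $v$ in ${\rm int}\,M$.

Since the winding number of $w$ is zero, $\log w$ has a continuous branch on the collar $U$. By (\ref{collar}),
$$v=\frac{\log w}{2\pi i}-\sum_k n_kr_k+{\rm const}\qquad\text{in }U\setminus\Gamma.$$
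Thus $v$ extends continuously to $\Gamma$ with trace $\varphi+{\rm const}$, and $v=u^\varphi+{\rm const}$ by the maximum principle. Taking $(0,1)$-parts in $du^\varphi=\theta-\sum n_k\alpha_k$ gives (\ref{dbar}).

Given integers $n_k$, Lemma \ref{double}\,c) provides an Abelian differential $\eta$ with these periods. Then $w=\exp(2\pi i\int\eta)$ is single-valued, holomorphic, smooth and zero-free on $M$. Its winding number is $\int_\Gamma\eta=\int_Md\eta=0$. So $w$ is a unit, and $\theta=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm a), b)}]
For units $w_1,\dots,w_{2\gen}$, let $N_{kj}\in\mathbb{Z}$ be the period of $dw_j/(2\pi iw_j)$ along $l_k$. Substituting (\ref{dbar}) into (\ref{green}) and using Lemma \ref{double}\,a), we obtain
\begin{equation}\label{NQN}
Q=N^TQ^lN,\qquad \Re Q=N^T\Omega N.
\end{equation}
This proves a).

If $\Re Q=\Omega$, then $N$ is an integer symplectic matrix. So the cycles $\tilde l_k:=\sum_m(N^{-1})_{km}l_m$ form a canonical basis, and in this basis the matrix of periods is the identity. Formula (\ref{NQN}), applied to $\tilde l$, gives $Q=Q^{\tilde l}$, and Lemma \ref{double}\,b) applies. Conversely, for every canonical $l$, Lemma \ref{log} provides units with $N=I$, that is, with $Q=Q^l$.
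\end{proof}

\paragraph{Step 3. Selection of a canonical collection.} Arrange the multi-indices $\mathbf{m}=(m_1,\dots,m_{2\gen})\in\mathbb{N}^{2\gen}$ in a fixed sequence. Go through it, putting $w_j=h_{m_j}$, and stop at the first $\mathbf{m}$ that passes the following test:
\begin{itemize}
\item[(A)] each $w_j$ satisfies $|w_j|>1$ on $\Gamma$ and has winding number zero;
\item[(B)] all entries of $\Re Q-\Omega$ are less than $1/2$ in absolute value.
\end{itemize}

The search does stop. By Theorem \ref{main}\,b), there are units with $\Re Q=\Omega$. Multiplying them by large constants ensures (A) and does not change $Q$. Since $H^1\subset C(\Gamma)$ and $Q$ depends continuously on the units, (A) and (B) define a nonempty open subset of $(\Ker T)^{2\gen}$. The sequence $h_m$ is dense in $\Ker T$, so some $\mathbf{m}$ passes.

\paragraph{Step 4. Determination of the period matrix.} Return $\mathbb{B}(Q)$ for the selected $\mathbf{m}$. Condition (B) and Theorem \ref{main}\,a) give $\Re Q=\Omega$, so the output is a symmetric $b$-period matrix. This completes the proof of Theorem \ref{main}. By (\ref{NQN}), the symmetric $b$-period matrices of $\mathbb{M}$ are exactly the $\mathbb{B}(N^TQN)$ with $N$ integer and symplectic.

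\paragraph{Remark.} The units can also be found from an equation in $2\gen$ real unknowns, as in \cite{K}. For smooth real $f$, the periods of $\theta_f$ are imaginary. Since (\ref{periodmap}) is onto and complex linear, it maps some $2\gen$-dimensional space $V$ of smooth real functions isomorphically onto $i\mathbb{R}^{2\gen}$. Any complement of $\Ker K$ among such functions will do. The periods of $\theta_f$ lie in $i\mathbb{Z}$ if and only if
\begin{equation}\label{nonlinear}
T\big[e^{2\pi Sf}\big]=0.
\end{equation}
Indeed, if they do, then $e^{2\pi Sf}$ is the trace of the single-valued function $\exp(2\pi\int\theta_f)$. Conversely, (\ref{nonlinear}) makes $w=e^{2\pi Sf}$ a unit, and $dw/w=2\pi\theta_f$ by boundary uniqueness. So the solutions of (\ref{nonlinear}) form a lattice in $V$ and supply units with all possible periods. The substitution $f=-\Lambda^{-1}\dg\tilde f$ turns (\ref{nonlinear}) into the equation of \cite{K}.

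\subsection*{Stability with respect to noise in the DN map}

We now prove Proposition \ref{stab}. A prime means that $\Lambda$ is replaced by $\Lambda'$ in the defining formula. The constants in $O(\varepsilon)$, and the meaning of ``small $\varepsilon$'', depend only on $\Lambda$. Clearly $T'-T$, $S'-S$ and $K'-K$ are $O(\varepsilon)$ in the operator norm.

\paragraph{Step 1 (implementation).} The only change in the algorithm is the definition of the projection. Let $\Pi'$ be the spectral projection of the self-adjoint operator $K'^*K'$ in $H^1$ for the interval $[0,\sqrt{\varepsilon}\,]$. Take $\frac12{\rm rank}\,(I-\Pi')$ as the genus, and put $h'_m:=S'\Pi'p_m$.

Since $K$ has finite rank, the spectrum of $K^*K$ lies in $\{0\}\cup[s,\infty)$ for some $s>0$. We have $\|K'^*K'-K^*K\|\le C\varepsilon$, so the spectrum of $K'^*K'$ lies in $[0,C\varepsilon]\cup[s-C\varepsilon,\infty)$. Let $\varepsilon$ be so small that $C\varepsilon<\sqrt{\varepsilon}<s/4$. Then $\Pi$ and $\Pi'$ are the Riesz integrals of the two resolvents over the circle $|z|=s/2$, on which both resolvents are bounded by $4/s$. The resolvent identity gives $\Pi'-\Pi=O(\varepsilon)$. Orthogonal projections at distance less than $1$ have equal rank, so ${\rm rank}\,(I-\Pi')=2\gen$ for small $\varepsilon$. Moreover,
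\begin{equation}\label{close}
\|h'_m-h_m\|_{H^1}=O(\varepsilon)\,\|p_m\|_{H^1}.
\end{equation}

\paragraph{Steps 2 and 3 (implementation).} Run the same search with $w'_j=h'_{m_j}$, computing $Q'$ by (\ref{defQ}) from $T'$ and the $w'_j$. Let $\mathbf{m}^0$ be the multi-index selected for the exact data, and let $F$ be the finite set consisting of $\mathbf{m}^0$ and its predecessors. By (\ref{close}), $w'_j-w_j=O(\varepsilon)$ in $H^1$, and hence in $C(\Gamma)$, uniformly for $\mathbf{m}\in F$.

Suppose that $\mathbf{m}\in F$ satisfies (A) for the exact data or for the noisy data. For small $\varepsilon$, both $w_j$ and $w_j'$ then exceed $1/2$ in absolute value and have winding number zero. The map $w\mapsto\dg w/w$ into $L_2$ is Lipschitz on bounded subsets of $\{w\in H^1:|w|\ge1/2\}$. Hence
\begin{equation}\label{closeQ}
\text{the $w_j$ are units},\qquad Q'-Q=O(\varepsilon).
\end{equation}

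Apply this first to $\mathbf{m}^0$. The inequalities in (A) and (B) are strict, so $\mathbf{m}^0$ passes the noisy test for small $\varepsilon$. The noisy search therefore stops at some $\mathbf{m}\in F$. Now apply (\ref{closeQ}) to this $\mathbf{m}$. The entries of $\Re Q-\Omega$ are integers by Theorem \ref{main}\,a), and are at most $1/2+O(\varepsilon)$ in absolute value. Thus $\Re Q=\Omega$ for small $\varepsilon$.

\paragraph{Step 4 (implementation).} Return $\mathbb{B}':=\mathbb{B}(Q')$. By Theorem \ref{main}\,b), $\mathbb{B}(Q)$ is defined and is a symmetric $b$-period matrix of $\mathbb{M}$. Since $\mathbf{m}\in F$, the matrix $Q$ is one of finitely many matrices determined by $\Lambda$, and the map (\ref{defB}) is smooth near each of them. So, for small $\varepsilon$, the matrix $\mathbb{B}'$ is defined, and $\mathbb{B}'-\mathbb{B}(Q)=O(\varepsilon)$ by (\ref{closeQ}). This proves Proposition \ref{stab}. \qed

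\end{document}
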